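\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corr}[theorem]{Corollary}
\newtheorem{ass}[theorem]{Assumption}
\newcommand{\prob}{\mathbb P}
\newcommand{\expec}{\mathbb E}
\newcommand{\vep}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\li}{\operatorname{li}}
\newcommand{\whp}{{\bf whp}}

\title{Distances in random graphs with arbitrary\\ infinite variance degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the distance between two uniformly chosen nodes of the configuration model with $N$ nodes. We assume only that the empirical degree distribution converges, together with its mean, to a law with finite mean and infinite variance. We prove that the distance has bounded fluctuations around an explicit centering, and we determine its asymptotic distribution.

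Earlier results of this precision, due to van der Hofstad, Hooghiemstra and Znamenski and to van der Hofstad and Komj\'athy, need a power law with exponent $\tau\in(2,3)$ and a growth condition on its slowly varying factor. Our results cover every slowly varying factor, as well as the critical exponents $\tau=2$ and $\tau=3$. For a pure power law with $\tau=3$, the centering is a logarithmic integral in $\log N$, corrected by $-\log\log\log N$.
\end{abstract}

\noindent{\it AMS subject classifications.} Primary 05C80; secondary 60J80.

\section{Introduction}

Many real networks have highly variable degrees, and their nodes of large degree make distances short. The configuration model is the standard setting in which to quantify this effect. Van der Hofstad, Hooghiemstra and Znamenski \cite{HHZ} considered i.i.d.\ degrees with
\begin{equation}\label{rv}
\prob(D>x)=x^{1-\tau}\ell(x),\qquad \ell\text{ slowly varying},
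\end{equation}
where $\tau\in(2,3)$ and, for some $\gamma_0<1$ and all large $x$,
\begin{equation}\label{davies}
|\log\ell(x)|\le C(\log x)^{\gamma_0}.
\end{equation}
They proved that two typical connected nodes are at distance $2\log\log N/|\log(\tau-2)|$ up to tight fluctuations, and they found the law of these fluctuations.

In this paper we solve the same problem without (\ref{rv}), without (\ref{davies}) and without independence of the degrees. Section \ref{sec-mod} defines the model and Section \ref{sec-res} contains the results. We compare these with the literature in Section \ref{sec-RW}, and give two examples in Section \ref{sec-ex}.

\subsection{Model definition}\label{sec-mod}

Let $d_1,\dots,d_N$ be positive integers, which may depend on $N$, with even sum $L_N$. Node $v$ carries $d_v$ stubs, and a uniformly random perfect matching of all stubs gives the edges of a multigraph. Let $H_N$ be the graph distance between two independent uniformly chosen nodes $o_1,o_2$, with $H_N=\infty$ if no path joins them. Write $D^{(N)}=d_{o_1}$. The following assumption is in force throughout.

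\begin{ass}\label{ass}
As $N\to\infty$, $D^{(N)}$ converges in distribution to a random variable $D$, and
\[
\expec[D^{(N)}]\to\mu=\expec[D]<\infty,\qquad \expec[D^2]=\infty .
\]
\end{ass}

By {\it i.i.d.\ degrees} we mean the first $N$ terms of a sequence $D_1,D_2,\dots$ of independent copies of $D$, with one stub added to node $N$ when the sum is odd. Assumption \ref{ass} then holds almost surely, so results for given degrees apply conditionally on the degrees.

Define the offspring distributions
\[
g^{(N)}_j=\frac{j+1}{L_N}\#\{v:d_v=j+1\},\qquad g_j=\frac{j+1}{\mu}\prob(D=j+1),\qquad j\ge0,
\]
and, for $x\in[0,1]$,
\[
h_N(x)=1-\sum_jg_j^{(N)}(1-x)^j,\qquad h(x)=1-\sum_jg_j(1-x)^j,\qquad \varphi(x)=1-\expec[(1-x)^D].
\]
The function $h$ is increasing and strictly concave, with $h(0)=0$ and $h'(0)=\infty$. It has a unique fixed point $\eta\in(0,1]$ and maps $[0,\eta]$ onto itself. We put $q=\varphi(\eta)$. Since $h_N\to h$ uniformly, for large $N$ also $h_N$ has a unique positive fixed point $\eta_N$, and $\eta_N\to\eta$. We write $h^n$ and $h_N^n$, $n\in\mathbb Z$, for the iterates of these maps.

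\subsection{Main results}\label{sec-res}

The centering is twice the number
\[
n_N=\min\{n\ge0:\ h_N^{n}(N^{-1/2})\ge\eta/2\}.
\]

\begin{theorem}[Bounded fluctuations]\label{thm-tight}
We have $\prob(H_N<\infty)\to q^2$. Conditionally on $H_N<\infty$, the sequence $H_N-2n_N$ is tight.
\end{theorem}

To describe the law of $H_N$, let $Z^{(1)},Z^{(2)}$ be independent branching processes with offspring distribution $g^{(N)}$, whose initial sizes $Z_0^{(1)},Z_0^{(2)}$ are distributed as $D^{(N)}$. We always advance the process that is currently smaller. That is, $(i_0,j_0)=(0,0)$ and
\begin{equation}\label{rule}
A_k=Z^{(1)}_{i_k},\quad B_k=Z^{(2)}_{j_k},\qquad
(i_{k+1},j_{k+1})=\begin{cases}(i_k+1,j_k)&\text{if }A_k\le B_k,\\ (i_k,j_k+1)&\text{if }A_k>B_k.\end{cases}
\end{equation}
For $a,b\ge0$, put
\[
p_v(a,b)=(1-e^{-ad_v/L_N})(1-e^{-bd_v/L_N}),\qquad \Pi_N(a,b)=\prod_{v=1}^N\big(1-p_v(a,b)\big).
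\]

\begin{theorem}[The asymptotic law]\label{thm-law}
As $N\to\infty$,
\[
\sup_{k\ge0}\big|\prob(H_N>k+2)-\expec[\Pi_N(A_k,B_k)]\big|\to0 .
\]
\end{theorem}

Under a condition on the limit $D$ alone, the branching processes can be eliminated from this formula. Following Schuh and Barbour \cite{SB}, we call $D$ {\it regular} if
\begin{equation}\label{regular}
h^{-n}(t)/h^{-n}(s)\to\infty\quad\text{as }n\to\infty,\qquad\text{for all }0<s<t<\eta .
\end{equation}
Let $V_1,V_2$ be independent, with $\prob(V_1\le s)=\prob(V_2\le s)=\varphi(s)/q$ for $s\in[0,\eta]$. Define
\begin{equation}\label{Gamma}
\Gamma_N(s,t)=2+\max\{i+j:\ i,j\ge0,\ N\,h_N^{-i}(s)\,h_N^{-j}(t)>1\},
\end{equation}
where $\max\varnothing=0$, and $\Gamma_N(s,t)=\infty$ if $\max(s,t)\ge\eta_N$. We write $H_N\simeq W_N$ when the total variation distance between the law of $H_N$ given $H_N<\infty$ and the law of $W_N$ tends to zero.

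\begin{theorem}[The law in closed form]\label{thm-reg}
If $D$ is regular, then $H_N\simeq\Gamma_N(V_1,V_2)$.
\end{theorem}

We next turn to power laws. Let $\bar\Gamma_N$ and $\bar n_N$ be defined like $\Gamma_N$ and $n_N$, with $h$ in place of $h_N$. They depend only on $N$ and the law of $D$.

\begin{theorem}[Power laws]\label{thm-pl}
Let $D$ satisfy (\ref{rv}), with finite mean and infinite variance. Assume either that $\tau\in[2,3)$, with $\ell$ arbitrary, or that $\tau=3$ and $\ell(y)\asymp\ell(x)$ uniformly in $x\le y\le x^2$.
\begin{itemize}
\item[{\rm(i)}] $D$ is regular.
\item[{\rm(ii)}] If $\tau>2$ and the degrees are i.i.d., then $H_N\simeq\bar\Gamma_N(V_1,V_2)$, and $H_N-2\bar n_N$ is tight conditionally on $H_N<\infty$.
\end{itemize}
\end{theorem}

In part (ii) and in the corollary below, probabilities include the randomness of the degrees. Part (ii) removes condition (\ref{davies}) from the main theorem of \cite{HHZ}. For $\tau=2$ we obtain the law conditionally on the degrees, from Theorem \ref{thm-reg}.

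The iterations can often be evaluated. Let $\li(x)=\int_2^x dy/\log y$, and let $\log^*N$ be the number of logarithms needed to bring $N$ below $1$.

\begin{corr}[Explicit centerings]\label{cor}
Let the degrees be i.i.d., and condition on $H_N<\infty$.
\begin{itemize}
\item[{\rm(i)}] Let (\ref{rv}) hold with $\tau\in(2,3)$ and $\ell(x)\asymp x^{\gamma(x)}$, where $\gamma(x)\to0$ monotonically. Then, for a large constant $x_0$,
\[
H_N-2\int_{x_0}^N\frac{dx}{x\log x\,|\log(\tau-2-\gamma(x))|}
\]
is tight. Moreover, $H_N-2\log\log N/|\log(\tau-2)|$ is tight if and only if $\int^\infty\frac{|\gamma(x)|}{x\log x}dx<\infty$.
\item[{\rm(ii)}] Let $\prob(D>x)=cx^{-2}+O(x^{-2-\delta})$ with $c>0$ and $\delta\in(0,1)$. Then there are i.i.d.\ random variables $\Xi_1,\Xi_2$, with a continuous law not depending on $N$, such that
\[
H_N\simeq\Big\lceil\frac{\mu}{c}\li\Big(\frac c\mu\log N\Big)-\log\log\log N+\Xi_1+\Xi_2\Big\rceil .
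\]
\item[{\rm(iii)}] Let $\prob(D>x)\asymp x^{-1}(\log x)^{-1-b}$ with $b>0$. Then $H_N-2\log^*N$ is tight.
\end{itemize}
\end{corr}

\subsection{Related work}\label{sec-RW}

Doubly logarithmic distances for $\tau\in(2,3)$ go back, in rigorous form, to Reittu and Norros \cite{RN} and to Chung and Lu \cite{CL}. Fluctuations were determined in \cite{HHV} for $\tau>3$ and in \cite{HHZ} for $\tau\in(2,3)$. The proof in \cite{HHZ} rests on the theorem of Davies \cite{Da} that $(\tau-2)^n\log(1+Z_n)$ converges for the branching process with offspring distribution $g$, and (\ref{davies}) makes that theorem applicable. The integral in Corollary \ref{cor}(i) is the one in Davies' condition. The limit $q^2$ in Theorem \ref{thm-tight} is known from the theory of the giant component; see \cite{BR}.

The closest later work that we know is that of van der Hofstad and Komj\'athy \cite{HK}. They find the fluctuations for given degrees that follow a power law with $\tau\in(2,3)$ up to a truncation point $N^{\beta_N}$, where $\beta_N(\log N)^{\gamma}\to\infty$ for some $\gamma<1$. They assume (\ref{davies}) for the empirical distribution, and a rate of convergence in total variation. Theorems \ref{thm-reg} and \ref{thm-pl}(i) cover these sequences. They also allow a truncation point that grows arbitrarily slowly, and need neither a rate of convergence nor any control of the empirical tail beyond Assumption \ref{ass}.

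At $\tau=3$ the results that we know are of first order. For a pure power law the distance is $(1+o(1))\log N/\log\log N$. We refer to Dereich, M\"onch and M\"orters \cite{DMM}, who discuss this and find the leading constant under logarithmic corrections for two related models. Corollary \ref{cor}(ii) gives all diverging terms and the law of the remainder.

Several of our tools are borrowed. Iterated generating functions were applied to distances, non-rigorously, by Dorogovtsev, Mendes and Samukhin \cite{DMS}. The martingale (\ref{mart}) is that of Heyde \cite{He} and Grey \cite{Gr}. The description of a regular branching process by a single random orbit of $h^{-1}$ is due to Schuh and Barbour \cite{SB}. Growing two neighbourhoods and optimising over their radii is the strategy of \cite{HHZ}, and the coupling by draws with replacement is standard. Rule (\ref{rule}) is the balanced bidirectional search, whose running time on random graphs is studied in \cite{BN,Ce}.

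What we add rests on two observations. First, under rule (\ref{rule}) the coupling with the branching processes stays {\it exact} until the two neighbourhoods are about to meet, whatever the degrees are. Second, concavity transfers (\ref{regular}) from $h$ to $h_N$ for all generations at once, so that no rate of convergence is needed.

\subsection{Two examples}\label{sec-ex}

The first example shows that the centering of \cite{HHZ} can fail without (\ref{davies}). Take $\tau\in(2,3)$ and $\ell(x)\sim\exp(b\log x/\log\log x)$ with $b\ne0$. Expanding the integrand in Corollary \ref{cor}(i) gives the centering
\[
\frac{2\log\log N}{|\log(\tau-2)|}-\frac{2b\log\log\log N}{(\tau-2)\log^2(\tau-2)} .
\]

The second shows that in general the centering has to depend on the degrees, even when these are i.i.d. Let $z_1=4$ and $z_{k+1}=\lceil e^{z_k}\rceil$. Put $\prob(D=z_k)=2^{-k}/z_k$ for $k\ge1$, with the remaining mass at $3$, and take $N=2^kz_k$. With probability tending to $1-e^{-1}$, some degree is at least $z_k$. Then $h_N(N^{-1/2})\ge c2^{-k}$, and so $n_N=O(k)$. Otherwise $h_N(x)\le z_{k-1}x$, and so $n_N\ge cz_{k-1}/\log z_{k-1}$. By Theorem \ref{thm-tight}, no deterministic centering makes $H_N$ tight.

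\subsection{Organization of the paper}

Section \ref{sec-BP} compares the branching processes with orbits of $h_N^{-1}$. Section \ref{sec-SPG} couples them to the graph and proves Theorem \ref{thm-law}. From this we deduce Theorems \ref{thm-tight} and \ref{thm-reg} in Section \ref{sec-main}. Section \ref{sec-pl} treats power laws. Statements are meant for $N$ sufficiently large, and \whp\ means with probability $1-o(1)$. The positive constants $c,C$ do not depend on $N$ and may change from line to line.

\section{Branching processes and orbits}\label{sec-BP}

For fixed $s\in(0,\eta)$ we write $s_n=h_N^{-n}(s)$, and likewise for other letters. In Sections \ref{sec-BP}--\ref{sec-main} we reserve $x_n$ for $h_N^{-n}(\eta/2)$, so that
\[
x_{n_N}\le N^{-1/2}<x_{n_N-1}.
\]
For fixed $n$ we have $s_n\to h^{-n}(s)>0$ as $N\to\infty$. In particular, $n_N\to\infty$. The function $\rho_N(x)=h_N(x)/x$ is strictly decreasing and converges pointwise to $h(x)/x$. Since $h'(0)=\infty$, it follows that
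\begin{equation}\label{rhoinf}
\rho_N(y_N)\to\infty\qquad\text{whenever }y_N\to0 .
\end{equation}

\subsection{Properties of the orbits}

The two lemmas in this subsection also hold, with the same proofs, for $h,\bar\Gamma_N,\bar n_N$ in place of $h_N,\Gamma_N,n_N$.

\begin{lemma}\label{lem-orb}
Fix $0<s<t<\eta$.
\begin{itemize}
\item[{\rm(a)}] There is $\lambda>1$, independent of $N$, such that $s_n\ge\lambda s_{n+1}$ for all $n\ge0$.
\item[{\rm(b)}] The ratio $t_n/s_n$ increases with $n$. If $D$ is regular, then for every $K$ there is an $m$ such that, for large $N$, we have $t_n\ge Ks_n$ for all $n\ge m$.
\end{itemize}
\end{lemma}

\begin{proof}
We have $s_n/s_{n+1}=\rho_N(s_{n+1})\ge\rho_N(s)\to h(s)/s>1$, which gives (a). The monotonicity in (b) follows from $\rho_N(s_{n+1})>\rho_N(t_{n+1})$. For the last claim, choose $m$ with $h^{-m}(t)>Kh^{-m}(s)$. Then $t_m\ge Ks_m$ for large $N$, and monotonicity gives the bound for all $n\ge m$.
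\end{proof}

We call $(i,j)$ a {\it critical pair} for $(s,t)$ if it maximises $s_it_j$ subject to $i+j=\Gamma_N(s,t)-2$.

\begin{lemma}\label{lem-crit}
Fix $s,t\in(0,\eta)$. A critical pair satisfies $i=n_N+O(1)$, $j=n_N+O(1)$ and
\begin{equation}\label{balanced}
Ns_it_j>1,\qquad t_j\le s_{i-1},\qquad s_i\le t_{j-1}.
\end{equation}
In particular, $\Gamma_N(s,t)=2n_N+O(1)$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem-orb}(a), there is a constant $r$ such that $s_n,t_n\ge x_{n+r}$ and $s_{n+r},t_{n+r}\le x_n$ for all $n$. Hence $Ns_nt_n>1$ for $n=n_N-r-1$. It follows that $Ns_it_j>1$ and $i+j\ge2(n_N-r-1)$.

Suppose that $t_j>h_N(s_i)$. This is impossible for $i=0$, because then $t_j\to0$. For $i\ge1$ it gives $t_{j+1}>s_i$, so that
\[
\frac{s_{i-1}t_{j+1}}{s_it_j}=\frac{\rho_N(s_i)}{\rho_N(t_{j+1})}>1,
\]
contrary to maximality. Thus $t_j\le h_N(s_i)$. Consequently $h_N(s_i)^2\ge s_it_j>1/N$, which forces $i\le n_N+r$. The same holds with the two coordinates exchanged, and the lemma follows.
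\end{proof}

\subsection{Bounds on the generation sizes}

Let $Z$ be one of the processes $Z^{(1)},Z^{(2)}$, and let $\varphi_N(s)=1-\expec[(1-s)^{D^{(N)}}]$. Since $h_N(s_{n+1})=s_n$,
\begin{equation}\label{mart}
\big((1-s_n)^{Z_n}\big)_{n\ge0}\quad\text{is a martingale with values in $[0,1]$ and mean }1-\varphi_N(s).
\end{equation}
We use the maximal inequality: a non-negative martingale with mean $a$ ever reaches the level $b$ with probability at most $a/b$.

Given $m$, call $Z$ {\it controlled} if $Z_n<1/x_{n+m}$ for all $n\ge0$. Call a controlled process {\it extinct} if $Z_m=0$, and {\it growing} if
\[
Z_n>1/x_{n-m}\quad\text{and}\quad Z_{n+1}\ge2Z_n\qquad\text{for all }n\ge m .
\]
Let $\cG$ be the event that both processes are growing. Let $\cG'$ be the event that one is extinct and the other is extinct or growing.

\begin{lemma}\label{lem-good}
For every $\vep>0$ there is an $m$ such that $\prob(\cG)\ge q^2-\vep$ and $\prob(\cG')\ge1-q^2-\vep$. On $\cG'$ we have $\min(A_k,B_k)=0$ for all $k\ge4m$. On $\cG$ we have, for both processes and with $C=C(m)$,
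\begin{equation}\label{onG}
|i_k-j_k|\le2m\quad(k\ge0),\qquad Z_0+\dots+Z_n\le CZ_n\quad(n\ge0).
\end{equation}
\end{lemma}

\begin{proof}
If $Z$ is not controlled, then the martingale $1-(1-x_{n+m})^{Z_n}$ reaches $1-e^{-1}$. This has probability at most $2x_m\expec[D^{(N)}]$, which is small for large $m$.

Now condition on $Z_m\ge z$. If $Z_{m+n}\le1/x_n$ for some $n\ge0$, then the martingale $(1-x_n)^{Z_{m+n}}$ reaches $1/4$, because $x_n\le1/2$. This has probability at most $4(1-\eta/2)^z$. Next, choose $M$ with $\sum_j\min(j,M)g_j>3$; the same inequality then holds for $g^{(N)}$. Chebyshev's inequality for the offspring numbers truncated at $M$ gives $\prob(Z_{n+1}<2Z_n\mid Z_n)\le M^2/Z_n$. Summing over the first failure, we see that doubling fails at some $n\ge m$ with probability at most $2M^2/z$.

Choose $z$ so large that both bounds are small. For fixed $m$, $Z_m$ converges in law to generation $m$ of the process with initial size $D$ and offspring distribution $g$. That process tends to infinity with probability $q$ and dies out otherwise. Hence $\prob(Z_m\ge z)\to q$ and $\prob(Z_m=0)\to1-q$ when first $N\to\infty$ and then $m\to\infty$. By independence, this proves the bounds on $\prob(\cG)$ and $\prob(\cG')$.

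If one process is growing, the other is controlled, and $n\ge n'+2m$, then generation $n$ of the first is larger than generation $n'$ of the second. So under (\ref{rule}) a growing process is never more than $2m$ generations ahead. This gives the first part of (\ref{onG}). It also shows that on $\cG'$ an empty generation is reached within $4m$ steps, after which the minimum stays zero. Finally, on $\cG$ the sizes $Z_0,\dots,Z_m$ lie between $1$ and a constant, and later sizes at least double. This gives the second part of (\ref{onG}).
\end{proof}

For regular $D$, the process can be confined between two nearby orbits. For $0<s<t<\eta$, define
\[
E_m(s,t)=\{1/t_n<Z_n<1/s_n\text{ for all }n\ge m\}.
\]

\begin{lemma}\label{lem-cell}
If $D$ is regular, then $\lim_{m\to\infty}\liminf_{N\to\infty}\prob(E_m(s,t))\ge\varphi(t)-\varphi(s)$.
\end{lemma}

\begin{proof}
Take $s<s'<t'<t$ and $K>1$. By Lemma \ref{lem-orb}(b), there is an $m$ such that $s'_n\ge Ks_n$ and $t_n\ge Kt'_n$ for all $n\ge m$. For such $n$, the inequality $Z_n\ge1/s_n$ implies $1-(1-s'_n)^{Z_n}\ge1-e^{-K}$, and $Z_n\le1/t_n$ implies $(1-t'_n)^{Z_n}\ge1-1/K$. By (\ref{mart}),
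\[
\prob(E_m(s,t)^c)\le\frac{\varphi_N(s')}{1-e^{-K}}+\frac{1-\varphi_N(t')}{1-1/K}.
\]
Let $N\to\infty$, and then $K\to\infty$, $s'\downarrow s$ and $t'\uparrow t$.
\end{proof}

\section{The growth of the two neighbourhoods}\label{sec-SPG}

In this section we prove Theorem \ref{thm-law}. We first compute the probability that two sets of stubs have a common neighbour, and then construct the coupling. Note that $L_N\ge N$, and that $\max_vd_v=o(N)$ because $D^{(N)}$ is uniformly integrable.

\subsection{The probability of a common neighbour}

For a set $S$ of nodes, let $\Pi^S_N(a,b)=\prod_{v\notin S}(1-p_v(a,b))$.

\begin{lemma}\label{lem-conn}
Let $S$ have total degree $o(N)$, and condition on a partial matching of stubs of $S$. Let $\cA,\cB$ be disjoint sets of unmatched stubs of $S$, of sizes $a,b\to\infty$. Then the probability that no node outside $S$ is joined both to $\cA$ and to $\cB$ differs from $\Pi_N^S(a,b)$ by at most $2ab/N+o(1)$.
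\end{lemma}

\begin{proof}
There are $L'=(1-o(1))L_N$ stubs outside $S$. Let $a',b'$ be the numbers of stubs of $\cA,\cB$ that are matched to one of these. A given unmatched stub finds its partner in $S$ with probability $o(1)$, so $a'/a\to1$ and $b'/b\to1$ in probability.

Given $a',b'$, the two sets of partners outside $S$ form, by symmetry, a uniform pair of disjoint sets of these sizes. Two independent uniform sets of these sizes intersect with probability at most $a'b'/L'\le2ab/N$. Up to this error, the required probability is therefore $\expec[Q(a',b')]$, where $Q(a',b')$ is the probability that no node meets both of two independent uniform sets of sizes $a',b'$. The function $Q$ is non-increasing in each variable.

Fix $\theta>0$. Colour each outside stub red with probability $1-e^{-\theta a/L_N}$ and blue with probability $1-e^{-\theta b/L_N}$, all independently. The probability that no node carries both colours is exactly $\Pi_N^S(\theta a,\theta b)$. Given their sizes, the colour classes are independent and uniform. Their sizes, divided by $a$ and $b$ respectively, tend to $\theta$ in probability. By monotonicity of $Q$, for every $\theta<1$,
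\[
\Pi^S_N(a/\theta,b/\theta)-o(1)\le\expec[Q(a',b')]\le\Pi_N^S(\theta a,\theta b)+o(1).
\]
For $\theta<1$ and all $a,b$ we have $p_v(\theta a,\theta b)\ge\theta^2p_v(a,b)$, and $z\mapsto1-\prod_{v\notin S}(1-zp_v(a,b))$ is concave on $[0,1]$. Hence $1-\Pi_N^S(\theta a,\theta b)\ge\theta^2(1-\Pi^S_N(a,b))$. So both products in the display are within $1-\theta^2$ of $\Pi_N^S(a,b)$, and we let $\theta\uparrow1$.
\end{proof}

The lemma holds for every sequence of configurations. Its error term is therefore uniform over all configurations that obey given bounds $\min(a,b)\ge\omega_N\to\infty$ and $\sum_{v\in S}d_v\le o(N)$.

\subsection{The coupling}

We construct the graph and the two processes together. At the start, $o_1$ and $o_2$ are {\it discovered}, and their stubs form generation $0$ of $Z^{(1)}$ and $Z^{(2)}$. In round $l\ge1$ we treat, one at a time, the individuals of the generation that rule (\ref{rule}) advances in its $l$th step. For each of them we {\it draw} a stub uniformly from all $L_N$ stubs. If the drawn stub belongs to node $v$, then the individual gets $d_v-1$ children. This number has law $g^{(N)}$.

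If $v$ is undiscovered, then we match the individual to the drawn stub, declare $v$ discovered, and identify the children with the other stubs of $v$. Otherwise we speak of a {\it collision}. At a collision, the individual is matched to the drawn stub if that stub is available, and to a uniformly chosen available stub if not. The event $o_1=o_2$ also counts as a collision. After the first collision, or when we decide to stop, the matching and the processes are completed independently. Both then have the correct law.

Suppose that $l$ rounds have passed without a collision. Then the discovered nodes form two disjoint balls, of radii $i_l$ and $j_l$, around $o_1$ and $o_2$. The unmatched stubs of these balls are exactly the two current generations.

Let $\Lambda_t$ be the total degree of the discovered nodes just before draw $t$. Given the past, this draw is a collision with probability $\Lambda_t/L_N$. Since $\Lambda_t$ is non-decreasing, the sum of $\Lambda_t$ over all $t$ with $t\Lambda_t\le y$ is at most $y$. Therefore, for all $y>0$,
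\begin{equation}\label{coll}
\prob(\text{the first collision occurs at a draw $t$ with }t\Lambda_t\le y)\le y/N .
\end{equation}

\subsection{Proof of Theorem \ref{thm-law}}

By passing to subsequences, we may assume that $k=k_N$ is constant or tends to infinity. If $k$ is constant, then the first $k+2$ rounds involve a tight number of stubs. So \whp\ they contain no collision, and then $H_N>k+2$. Also $1-\Pi_N(A_k,B_k)\le A_kB_k\max_vd_v/L_N\to0$ in probability. This settles the first case.

Let $k\to\infty$. Fix $\vep,\delta>0$, and take $m$ from Lemma \ref{lem-good}. Below, constants may depend on $m$ but not on $\delta$. We run the coupling for $k$ rounds, stopping at a collision. We also {\it stop early} as soon as the number of children produced in the present round, multiplied by the current generation size of the other process, is at least $\delta N$. Let $\cF$ be the information, and $S$ the set of discovered nodes, at the moment of stopping.

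\medskip\noindent{\it Step 1: collisions are rare.}
Assume $\cG$, and consider draw $t$, made in a round that starts with generation sizes $a\le b$. Then $ab<\delta N$. In the first round this holds because the initial sizes are bounded, and in later rounds because we have not stopped.

By (\ref{onG}), the process being advanced has at most $Ca$ individuals up to and including its current generation. The previous generation of the other process, if there is one, was advanced when it was no larger than one of these generations. So it has size at most $Ca$. Applying (\ref{onG}) again, we obtain
\begin{equation}\label{vol}
t\le Ca,\qquad\Lambda_t\le Cb+\delta N/b,\qquad\text{and hence}\qquad t\Lambda_t\le C\delta N .
\end{equation}
On $\cG'$ all draws occur in the first $4m$ rounds, so that $t\Lambda_t$ is bounded and there is no early stop. By (\ref{coll}),
\[
\prob\big((\cG\cup\cG')\cap\{\text{collision}\}\big)\le C\delta+o(1).
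\]
In the remaining steps we show that on $\cG\cup\cG'$, in the absence of a collision,
\begin{equation}\label{aim}
\big|\prob(H_N>k+2\mid\cF)-\Pi_N(A_k,B_k)\big|\le C\delta+o(1),
\end{equation}
uniformly. Since $\prob(\cG\cup\cG')\ge1-2\vep$, the theorem then follows by taking expectations and letting $N\to\infty$, $\delta\downarrow0$ and $\vep\downarrow0$, in this order.

On $\cG'$, the whole component of one root has been found and does not contain the other root. Both terms in (\ref{aim}) then equal $1$. From now on we assume $\cG$.

\medskip\noindent{\it Step 2: Lemma \ref{lem-conn} applies.}
Each fixed generation of a controlled process is bounded in $N$. Hence the number of rounds performed tends to infinity, uniformly on $\cG$. By (\ref{onG}), so do both generation indices, and with them the sizes $a\le b$ at the start of the last round. As $b<\delta N/a$, (\ref{vol}) shows that $S$ has total degree at most $Cb+\delta N/b+\max_vd_v=o(N)$.

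\medskip\noindent{\it Step 3: no early stop.}
Let $\cA,\cB$ be the two current generations after round $k$, and now let $a\le b$ denote their sizes. Then $ab<\delta N$, and $S$ has total degree at most $Cb$ by (\ref{onG}). The two radii add up to $k$. Thus $H_N\le k+2$ if and only if an edge joins $\cA$ to $\cB$, or a node outside $S$ is joined to both. The first event has conditional probability at most $2ab/N\le2\delta$. Furthermore,
\[
0\le\Pi_N^S(a,b)-\Pi_N(a,b)\le\sum_{v\in S}ad_v/L_N\le C\delta .
\]
Lemma \ref{lem-conn} now gives (\ref{aim}).

\medskip\noindent{\it Step 4: early stop.}
Let $\cB$ be the current generation of the process that is not being advanced, and $b$ its size. Let $\cA$ consist of $a=\lceil\delta N/b\rceil$ of the children produced in the last round. By Step 2, $a$ and $b$ tend to infinity and are $o(N)$. Moreover, $\delta N\le ab\le2\delta N$. For each fixed $M$,
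\[
\sum_{v\notin S}p_v(a,b)\ge(1-o(1))\frac{ab}{L_N^2}\sum_{v\notin S:\,d_v\le M}d_v^2\ge\frac{\delta}{\mu^2}\expec[D^2{\bf 1}_{\{D\le M\}}]-o(1).
\]
Since $\expec[D^2]=\infty$, we conclude that $\Pi_N^S(a,b)\to0$. A common neighbour of $\cA$ and $\cB$ gives a path of length at most $k+2$ between the roots. So Lemma \ref{lem-conn} yields $\prob(H_N>k+2\mid\cF)\le4\delta+o(1)$. Both processes increase from generation $m$ onwards, so also $\Pi_N(A_k,B_k)\le\Pi^S_N(a,b)\to0$. This proves (\ref{aim}). \qed

\section{Proof of Theorems \ref{thm-tight} and \ref{thm-reg}}\label{sec-main}

By Theorem \ref{thm-law}, it remains to find the value of $k$ at which $\Pi_N(A_k,B_k)$ drops from near $1$ to near $0$. We first bound $\Pi_N$ in terms of $h_N$. Lemma \ref{lem-good} then locates the drop up to a constant, and in the regular case Lemma \ref{lem-cell} locates it exactly.

\subsection{Bounds on $\Pi_N$}

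The function $\Pi_N$ is symmetric, and non-increasing in each variable.

\begin{lemma}\label{lem-Pi}
{\rm(a)} If $b/L_N\le\eta_N$, then $1-\Pi_N(a,b)\le2a\,h_N(b/L_N)$.

\noindent{\rm(b)} If $a\le b$, $y\le\min(1,b/L_N)$ and $a\,h_N(y)\ge K\ge1$, then $\Pi_N(a,b)\le2e^{-\sqrt K/4}$.
\end{lemma}

\begin{proof}
For (a), put $y=b/L_N$, so that $y\le h_N(y)$. Then
\[
\sum_vp_v(a,b)\le a\sum_v\frac{d_v}{L_N}\big(1-(1-y)^{d_v}\big)\le a\big(y+h_N(y)\big)\le2ah_N(y).
\]
For (b), if $ad_v/L_N\ge\sqrt K$ for some $v$, then $1-p_v(a,b)\le2e^{-\sqrt K}$. Otherwise we use $1-e^{-u}\ge\frac12\min(1,u)$ and $1-(1-y)^{d-1}\le\min(1,yd)$ to get
\[
\sum_vp_v(a,b)\ge\frac1{4\sqrt K}\sum_v\frac{ad_v}{L_N}\min(1,yd_v)\ge\frac{ah_N(y)}{4\sqrt K}\ge\frac{\sqrt K}4 .\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm-tight}}

Fix $\vep>0$ and take $m$ from Lemma \ref{lem-good}. On $\cG'$ we have $\Pi_N(A_k,B_k)=1$ for $k\ge4m$.

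Let $k\ge2n_N+4m$. On $\cG$ we have $i_k,j_k\ge n_N+m$, and so $A_k,B_k\ge\sqrt N$. By (\ref{rhoinf}), $\sqrt Nh_N(\sqrt N/L_N)\to\infty$. Hence $\Pi_N(\sqrt N,\sqrt N)\to0$ by Lemma \ref{lem-Pi}(b). Theorem \ref{thm-law} gives
\[
|\prob(H_N\le k+2)-q^2|\le\vep+o(1),\qquad\text{uniformly in }k\ge2n_N+4m .
\]
It follows that $\prob(H_N<\infty)\to q^2$ and that $\prob(2n_N+4m+2<H_N<\infty)\le\vep+o(1)$.

Next let $k=2(n_N-2m-r)$ with $r\ge2$ fixed. On $\cG$ we have $A_k,B_k<1/x_{n_N-r}<\sqrt N$. In particular $B_k/L_N<x_{n_N-1}$. By Lemmas \ref{lem-Pi}(a) and \ref{lem-orb}(a),
\[
1-\Pi_N(A_k,B_k)\le2x_{n_N-2}/x_{n_N-r}\le2\lambda^{2-r}.
\]
Thus $\prob(H_N\le k+2)\le2\lambda^{2-r}+2\vep+o(1)$. As $r$ and $\vep$ are arbitrary, tightness follows. \qed

\subsection{Locating the threshold}

In the rest of this section $D$ is regular. We write $E^{(1)}_{m'},E^{(2)}_{m'}$ for the events of Lemma \ref{lem-cell} for the two processes.

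\begin{lemma}\label{lem-thr}
Fix $0<\alpha<s<t<\beta<\eta$ with $t<h(\alpha)$, and $\alpha',s',t',\beta'$ with the same properties. Fix $m$ and $m'$. Uniformly on $\cG\cap E^{(1)}_{m'}(s,t)\cap E^{(2)}_{m'}(s',t')$ and in $k\ge n_N$,
\[
\Pi_N(A_k,B_k)=\begin{cases}1-o(1)&\text{if }k+2<\Gamma_N(\alpha,\alpha'),\\ o(1)&\text{if }k+2\ge\Gamma_N(\beta,\beta').\end{cases}
\]
\end{lemma}

\begin{proof}
By (\ref{onG}) and Lemma \ref{lem-crit}, all generation indices below tend to infinity. In particular they exceed $m'$.

In the first case, let $(i,j)$ be a critical pair for $(\alpha,\alpha')$, so that $k\le i+j-1$. Suppose that $j_k>j$. Then for some $l<k$ we have $j_l=j$ and $B_l\le A_l$, and $i_l=l-j\le i-2$. However, (\ref{balanced}) and $t'\le h_N(\alpha')$ give
\[
A_l<1/\alpha_{i-2}\le1/\alpha'_{j-1}\le1/t'_j<B_l,
\]
a contradiction. So $j_k\le j$, and in the same way $i_k\le i$. One of these inequalities is strict, say $i_k\le i-1$. Then $A_k<1/s_{i-1}$ and $B_k<1/\alpha'_j<N\alpha_i$. By Lemmas \ref{lem-Pi}(a) and \ref{lem-orb}(b),
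\[
1-\Pi_N(A_k,B_k)\le2\alpha_{i-1}/s_{i-1}\to0 .
\]

In the second case, put $(i,j)=(i_k,j_k)$, and assume by symmetry that $\beta_i\ge\beta'_j$. Since $i+1+j>\Gamma_N(\beta,\beta')-2$, definition (\ref{Gamma}) gives $N\beta_{i+1}\beta'_j\le1$. Fix $K\ge2\mu$, and set $a=K/\beta_i$ and $b=K/\beta'_j$. By Lemma \ref{lem-orb}(b), $A_k\ge a$ and $B_k\ge b$. Moreover,
\[
a\le b,\qquad\beta_{i+1}\le b/L_N,\qquad a\,h_N(\beta_{i+1})=K .
\]
Lemma \ref{lem-Pi}(b) gives $\Pi_N(A_k,B_k)\le2e^{-\sqrt K/4}$, and $K$ can be taken arbitrarily large.
\end{proof}

\subsection{Proof of Theorem \ref{thm-reg}}

Fix a small $\vep>0$. For an integer $R\ge3/\vep$, define grid points $y(r)$ by $\varphi(y(r))=qr/R$, and let $I=\{r:\vep R\le r\le(1-\vep)R\}$. The pair $(V_1,V_2)$ falls in each of the $R^2$ cells of the grid with probability $R^{-2}$. A function $\Gamma$ that is non-decreasing in both variables lies, on each cell, between its values at two opposite corners. Shifting the indices or restricting them to $I$ affects $O(\vep R^2)$ cells. Hence, for $-1\le e\le2$,
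\begin{equation}\label{grid}
R^{-2}\#\big\{(r,r')\in I^2:\Gamma(y(r+e),y(r'+e))\le k\big\}=\prob(\Gamma(V_1,V_2)\le k)+O(\vep),
\end{equation}
uniformly in $k$ and in such $\Gamma$. This applies to $\Gamma_N$ and to $\bar\Gamma_N$.

Since $h(y)>y$ on $(0,\eta)$, we can fix $R$ so large that $y(r+1)<h(y(r-1))$ for all $r\in I$. For $r,r'\in I$, consider the events
\[
E^{(1)}_{m'}(y(r),y(r+1))\cap E^{(2)}_{m'}(y(r'),y(r'+1)).
\]
They are disjoint from each other and from $\cG'$. By Lemma \ref{lem-cell}, each has probability at least $(q^2-\vep)R^{-2}$ if $m'$ is large. With $m$ as in Lemma \ref{lem-good}, the part of their union outside $\cG$ has probability at most $2\vep$.

Apply Lemma \ref{lem-thr} to each of these events, with $\alpha=y(r-1)$, $\beta=y(r+2)$ and likewise for $r'$. Together with Theorem \ref{thm-law} and (\ref{grid}), this gives, uniformly in $k\ge n_N+2$,
\begin{align*}
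\prob(H_N\le k)&\ge q^2\,\prob(\Gamma_N(V_1,V_2)\le k)-O(\vep)-o(1),\\
\prob(H_N>k)&\ge1-q^2+q^2\,\prob(\Gamma_N(V_1,V_2)>k)-O(\vep)-o(1).
\end{align*}
Here the term $1-q^2$ comes from $\cG'$. For $k<n_N+2$, both $\prob(H_N\le k)$ and $\prob(\Gamma_N(V_1,V_2)\le k)$ are $o(1)$, by Theorem \ref{thm-tight} and Lemma \ref{lem-crit}. Therefore
\begin{equation}\label{kolm}
\sup_k\big|\prob(H_N\le k)-q^2\,\prob(\Gamma_N(V_1,V_2)\le k)\big|\to0 .
\end{equation}
By the same two results, $\prob(H_N<\infty)\to q^2$, and both laws in the theorem are tight around $2n_N$. So (\ref{kolm}) implies convergence in total variation. \qed

\section{Proof of Theorem \ref{thm-pl} and Corollary \ref{cor}}\label{sec-pl}

Let $X$ have law $g$. For $s\in(0,\eta)$ we write $\bar s_n=h^{-n}(s)$ and $u_n=u_n(s)=-\log\bar s_n$. We use Karamata's theorems on integrals and transforms of regularly varying functions; see \cite[Sections 1.5--1.7 and Corollary 8.1.7]{BGT}.

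\subsection{Regularity}

We prove Theorem \ref{thm-pl}(i). For integers $k\ge1$,
\begin{equation}\label{Xtail}
\mu\,\prob(X\ge k)=k\,\prob(D>k)+\sum_{j\ge k}\prob(D>j).
\end{equation}
Hence the tail of $X$ is regularly varying with index $2-\tau$.

If $\tau\in[2,3)$, then $h(1/y)$ is asymptotic to a constant times $\prob(X>y)$. So $h$ is regularly varying at $0$ with index $\tau-2$. For $s<t$, the ratio $\bar t_n/\bar s_n$ increases to a limit $z\in(1,\infty]$. If $z$ were finite, then applying $h$ to numerator and denominator would give $z=z^{\tau-2}$. This is impossible, so $D$ is regular.

For $\tau=3$, put $\nu(u)=e^uh(e^{-u})$ and $\psi=\log\nu$. Then $\psi$ increases to infinity, and
\begin{equation}\label{rec}
u_{n-1}=u_n-\psi(u_n).
\end{equation}
Since $h(x)/x=\sum_{k\ge1}(1-x)^{k-1}\prob(X\ge k)$, we have, with $x=e^{-u}$,
\begin{equation}\label{nuprime}
\nu'(u)=x\sum_{k\ge2}(k-1)(1-x)^{k-2}\,\prob(X\ge k)\sim\frac2\mu\,\ell(e^u).
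\end{equation}
The hypothesis on $\ell$ now says that $\nu'(v)\asymp\nu'(u)$ for $u\le v\le2u$. Hence $\nu(2u)-\nu(u)\le C(\nu(u)-\nu(u/2))\le C\nu(u)$. It follows that $\psi(u)=O(\log u)$, and that $\psi'(v)\asymp\psi'(u)$ for $u\le v\le2u$.

It suffices to check (\ref{regular}) for $s<t\le h(s)$. Put $\Delta_n=u_n(s)-u_n(t)$. By (\ref{rec}) and the mean value theorem,
\begin{equation}\label{Delta}
\Delta_{n-1}=(1-\psi'(\xi_n))\Delta_n\qquad\text{for some }\xi_n\in[u_{n-1},u_n].
\end{equation}
This interval has length $\psi(u_n)$. So, for large $n$,
\[
\psi'(\xi_n)\ge c\,\frac{\psi(u_n)-\psi(u_{n-1})}{\psi(u_n)}.
\]
The right side is not summable, because $\psi(u_n)$ increases to infinity. Thus $\Delta_n\to\infty$, as required. \qed

\subsection{Replacing $h_N$ by $h$}

In this subsection we work under the hypotheses of Theorem \ref{thm-pl}(ii). As before, $\alpha_n$ and $\beta_n$ denote orbits of $h_N^{-1}$, which are now random.

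\begin{lemma}\label{lem-emp}
Fix $0<\alpha<s<\beta<\eta$. Then \whp, for all $n\ge0$,
\[
N\bar s_nh(\bar s_n)>1\ \Longrightarrow\ \bar s_n\le\beta_n,\qquad\text{and}\qquad N\alpha_nh_N(\alpha_n)>1\ \Longrightarrow\ \alpha_n\le\bar s_n .
\]
\end{lemma}

\begin{proof}
{\it Step 1: the error at one point.} Let
\[
\hat h_N(x)=\frac1{\mu N}\sum_{v=1}^ND_v\big(1-(1-x)^{D_v-1}\big),
\]
which has mean $h(x)$. Fix $p\in(1,\tau-1)$ and put $\zeta=1-1/p$. As $p<\tau-1<2p$, Karamata's theorem gives, for $0<x\le1$,
\[
\expec\big[D^p\min(1,xD)^p\big]\le Cx^{-p}\,\prob(D>1/x)\le Cx^{1-p}h(x).
\]
The inequality of von Bahr and Esseen \cite{BE} states that $\expec|\sum_vY_v|^p\le2\sum_v\expec|Y_v|^p$ for independent centred $Y_v$ and $1\le p\le2$. It yields
\begin{equation}\label{conc}
\expec\big|\hat h_N(x)/h(x)-1\big|\le C\big(Nxh(x)\big)^{-\zeta},
\end{equation}
and also $L_N/(\mu N)=1+O_{\prob}(N^{-\zeta})$. The extra stub changes the sum defining $\hat h_N(x)$ by at most $2xD_N$, while $\hat h_N(x)\ge x\hat h_N(1)$ by concavity. Therefore
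\begin{equation}\label{norm}
\sup_{0<x\le1}\big|h_N(x)/\hat h_N(x)-1\big|=O_{\prob}(N^{-\zeta}).
\end{equation}

Put $e_N(x)=|\log(h_N(x)/h(x))|$. We claim that $e_N(y_N)$ is tight for every deterministic sequence $y_N\to0$ with $Ny_Nh(y_N)\ge1$. The upper bound on $h_N(y_N)/h(y_N)$ follows from Markov's inequality. For the lower bound, take $K>1$. Concavity, (\ref{conc}) and (\ref{norm}) show that
\[
h_N(y_N)\ge h_N(Ky_N)/K\ge h(y_N)/(3K)
\]
with probability at least $1-CK^{-\zeta}-o(1)$. This proves the claim.

\medskip\noindent{\it Step 2: the error along an orbit.} Let $\sigma$ be the last $n$ with $N\bar s_nh(\bar s_n)>1$. Then $\sigma\to\infty$. By Lemma \ref{lem-orb}(a), $\sigma=O(\log N)$ and $N\bar s_{\sigma-r}h(\bar s_{\sigma-r})\ge\lambda^r$. So (\ref{conc}) and (\ref{norm}) give
\[
\prob\Big(\sum_{n=1}^{\sigma-r}e_N(\bar s_n)>1\Big)\le C\lambda^{-\zeta r}+o(1).
\]
For fixed $r$, each of the last $r$ terms is tight by Step 1. Hence $T_N=\sum_{n=1}^\sigma e_N(\bar s_n)$ is tight.

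Since $h_N$ increases and $\rho_N$ decreases, $|\log h_N(x)-\log h_N(y)|\le|\log x-\log y|$. By induction,
\[
\big|\log h_N^{n-m}(\bar s_n)-\log\bar s_m\big|\le T_N,\qquad m\le n\le\sigma .
\]
Given $K$, use regularity to choose $m$ with $h^{-m}(\alpha)<e^{-K}\bar s_m$ and $e^K\bar s_m<h^{-m}(\beta)$. On $\{T_N\le K\}$ we then have, outside an event of probability $o(1)$, that $\alpha_m\le h_N^{n-m}(\bar s_n)\le\beta_m$ for $m\le n\le\sigma$. This is equivalent to $\alpha_n\le\bar s_n\le\beta_n$. For $n<m$ the latter bounds hold \whp\ because $h_N\to h$. As $K$ is arbitrary, \whp\
\begin{equation}\label{sandwich}
\alpha_n\le\bar s_n\le\beta_n\qquad\text{for all }n\le\sigma .
\end{equation}
This proves the first implication.

\medskip\noindent{\it Step 3: the second implication.} By (\ref{sandwich}) and monotonicity, it suffices to show that \whp\ $N\alpha_{\sigma+1}\alpha_\sigma\le1$. Define $\theta$ by $N\theta h(\theta)=1$. Then $\bar s_{\sigma+1}\le\theta$, and so $\bar s_\sigma\le h(\theta)$. Apply (\ref{sandwich}) with a point of $(\alpha,s)$ in place of $\alpha$, and use Lemma \ref{lem-orb}(b). This shows that $\alpha_\sigma/\bar s_\sigma\to0$ in probability. Since $e_N(\theta)$ is tight, \whp\ $\alpha_\sigma\le\min(h(\theta),h_N(\theta))$. Then $\alpha_{\sigma+1}\le\theta$ and $N\alpha_{\sigma+1}\alpha_\sigma\le N\theta h(\theta)=1$.
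\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-pl}(ii)]
Fix $\alpha<s<\beta$ and $\alpha'<s'<\beta'$ in $(0,\eta)$. By (\ref{balanced}), both indices of a critical pair for $\bar\Gamma_N(s,s')$ satisfy the hypothesis of the first implication in Lemma \ref{lem-emp}. Likewise, both indices of a critical pair for $\Gamma_N(\alpha,\alpha')$ satisfy the hypothesis of the second. Hence, \whp,
\[
\Gamma_N(\alpha,\alpha')\le\bar\Gamma_N(s,s')\le\Gamma_N(\beta,\beta').
\]
Apply this to consecutive grid points and use (\ref{grid}). We find that the conditional distribution function of $\Gamma_N(V_1,V_2)$ given the degrees is uniformly close, in probability, to the distribution function of $\bar\Gamma_N(V_1,V_2)$. Now (\ref{kolm}) holds almost surely given the degrees, and averaging gives (\ref{kolm}) with $\bar\Gamma_N$ in place of $\Gamma_N$. Finally, $\bar\Gamma_N(V_1,V_2)-2\bar n_N$ is tight by Lemma \ref{lem-crit}. Both assertions follow.
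\end{proof}

\subsection{Evaluating the iterations}

\begin{proof}[Proof of Corollary \ref{cor}(i)]
Here $h(1/y)\asymp y^{2-\tau+\gamma(y)}$, so that
\[
u_{n-1}=(\tau-2-\gamma(e^{u_n}))u_n+O(1).
\]
Take $s=\eta/2$, and put $v_n=\log u_n$ and $\chi(v)=|\log(\tau-2-\gamma(e^{e^v}))|$. Then $v_n-v_{n-1}=\chi(v_n)+O(e^{-v_n})$. The function $\chi$ converges monotonically to $|\log(\tau-2)|>0$. Therefore
\[
\int_{v_{n-1}}^{v_n}\frac{dv}{\chi(v)}=1+O\big(|\chi(v_n)-\chi(v_{n-1})|+e^{-v_n}\big),
\]
and the errors are summable. As $v_{\bar n_N}=\log\log N+O(1)$, we get $\bar n_N=\int^{\log\log N}dv/\chi(v)+O(1)$. The first claim follows from Theorem \ref{thm-pl}(ii) and the substitution $v=\log\log x$. For the second, note that $1/\chi(v)-1/|\log(\tau-2)|$ has constant sign, and that its modulus is comparable to $|\gamma(e^{e^v})|$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}(ii)]
Put $\kappa=2c/\mu$. By (\ref{Xtail}), $(k-1)\prob(X\ge k)=\kappa+O(k^{-\delta})$. So (\ref{nuprime}) gives $\nu'(u)=\kappa+O(e^{-\delta u})$. With $w=\log(\kappa u)$, it follows that
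\begin{equation}\label{psi}
\psi(u)=w+O(1/u),\qquad\psi'(u)=1/u+O(1/u^2).
\end{equation}
For large $u$, define
\[
J(u)=\kappa^{-1}\li(\kappa u)-\tfrac12\log\log(\kappa u).
\]
Then $J'=\frac1w-\frac1{2uw}$, $J''=-\frac1{uw^2}+O(\frac1{u^2w})$ and $J'''=O(\frac1{u^2w^2})$. By Taylor's formula,
\[
J(u)-J(u-\psi(u))=\Big(1-\frac1{2u}\Big)+\frac1{2u}+O\Big(\frac1{uw}\Big)=1+O\Big(\frac1{u\log u}\Big).
\]
The sequence $u_n$ grows at least linearly. By (\ref{rec}) and (\ref{psi}), it then grows at least like a multiple of $n\log n$. So the errors are summable along the orbit, and the limit
\[
\Theta(s)=\lim_{n\to\infty}\big(n-J(u_n(s))\big)
\]
exists and is finite.

We show that $\Theta$ is strictly increasing. Let $s<t\le h(s)$. Equation (\ref{Delta}) holds for $\Delta_n$, and also, with other intermediate points, for $u_n-u_{n-1}=\psi(u_n)$. By (\ref{psi}), $\psi'$ varies by $O(u_n^{-2}\log u_n)$ on $[u_{n-1},u_n]$, and this is summable. Hence $\Delta_n/\psi(u_n)$ has a positive limit. Since $J'\sim1/\psi$, that limit is $\Theta(t)-\Theta(s)$. In particular, $\Theta(V_1)$ has a continuous law.

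Put $U=\frac12\log N$, and fix $s,t\in(0,\eta)$. If $i=\bar n_N+O(1)$, then $u_i(s)-U=O(\log U)$, and so
\[
i-\Theta(s)+o(1)=J(u_i(s))=J(U)+J'(U)(u_i(s)-U)+o(1).
\]
In particular $\bar n_N=J(U)+O(1)$. For $i,j=\bar n_N+O(1)$ we obtain
\[
J'(U)\big(u_i(s)+u_j(t)-\log N\big)=i+j-2J(U)-\Theta(s)-\Theta(t)+o(1).
\]
Now $\bar\Gamma_N(s,t)-2$ is the largest $i+j$ with $u_i(s)+u_j(t)<\log N$, and by Lemma \ref{lem-crit} it is attained at indices of this form. Therefore
\[
\bar\Gamma_N(s,t)=1+\big\lceil2J(U)+\Theta(s)+\Theta(t)+o(1)\big\rceil,
\]
where
\[
2J(U)=\frac\mu c\li\Big(\frac c\mu\log N\Big)-\log\log\log N+o(1).
\]
The variable $\Theta(V_1)+\Theta(V_2)$ has no atoms, also modulo $1$. So at $(s,t)=(V_1,V_2)$ the $o(1)$ terms change the rounding with probability $o(1)$. Theorem \ref{thm-pl}(ii) gives the claim, with $\Xi_i=\Theta(V_i)+\frac12$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}(iii)]
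By Theorem \ref{thm-tight}, it suffices to show that $n_N-\log^*N$ is tight. As in (\ref{norm}), but using only the law of large numbers, $h_N/\hat h_N\to1$ uniformly, in probability.

Splitting at $D=x^{-1/2}$ gives $h(x)\le\sqrt x+\mu^{-1}\expec[D{\bf 1}_{\{D>x^{-1/2}\}}]\le C(\log(1/x))^{-b}$. By Markov's inequality, with probability at least $1-C/K$ we have $\hat h_N(e^{-2^l})\le K2^{-lb/2}$ for all $l\ge0$.

In the other direction, Chebyshev's inequality shows that \whp, for all $l$ with $2\le2^l\le2\sqrt N$, at least $\frac12N\prob(D>2^l)$ nodes have degree above $2^l$. Then $h_N(2^{-l})\ge cl^{-1-b}$ for these $l$.

Hence, with probability at least $1-C/K-o(1)$, there are constants $c_1\le1\le C_1$ and $u_*$ such that
\[
c_1\log u\le-\log h_N(e^{-u})\le C_1\log u,\qquad u_*\le u\le\tfrac12\log N .
\]
If $u_*$ is large and such a $u$ lies in $[\frac12c_1y,2C_1y]$, then its image under $u\mapsto-\log h_N(e^{-u})$ lies in $[\frac12c_1\log y,2C_1\log y]$. Starting from $u=\frac12\log N$, the iteration therefore needs $\log^*N+O(1)$ steps to fall below $u_*$. By Lemma \ref{lem-orb}(a), a bounded number of further steps brings it below $\log(2/\eta)$. Thus $n_N=\log^*N+O(1)$ on this event, and $K$ is arbitrary.
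\end{proof}

\end{document}
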